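\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Distinct elements with high probability\\ in optimal space and constant update time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\l asiok showed that the number of distinct elements in a stream over $\{1,\ldots,n\}$ can be estimated within a factor $1\pm\eps$, with probability $1-\delta$, in the optimal space of $\Oh(\eps^{-2}\lg\delta^{-1}+\lg n)$ bits. The known algorithms with this space bound spend time $\Omega(\lg\delta^{-1})$ on every element.

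We attain the same space with worst-case update time $\Oh(1+\lg\delta^{-1}/w)$ on a standard word RAM with word size $w\ge\lg n$. The update time is therefore constant for every $\eps$ and every $\delta\ge 1/\poly(n)$, and more generally whenever $1/\delta$ fits in a constant number of words. Optimal space with constant update time was previously known for constant $\delta$, by the work of Kane, Nelson and Woodruff.

The main tool is a hash function that has a seed of $\Oh(1)$ words and is evaluated with two multiplications. Its output digits behave, for the tests that we need, like independent samples from a pairwise independent family.
\end{abstract}

\section{Introduction}

A stream of elements of $\{1,\ldots,n\}$ is read once, and we are asked for the number $F_0$ of different elements in it. The answer may be off by a factor $1\pm\eps$, and may be wrong with probability $\delta$. An algorithm for this problem is judged by its memory and by the time it spends on each element.

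The study of the problem goes back to Flajolet and Martin \cite{FM83}; see also \cite{AMS96,BJK02}. For constant $\delta$, Kane, Nelson and Woodruff \cite{KNW10} optimized both resources at once. Their algorithm, which we call KNW, uses $\Oh(\eps^{-2}+\lg n)$ bits and constant worst-case time per update. For small $\delta$ one can run $\Oh(\lg\delta^{-1})$ copies of it, which multiplies both space and time by this factor. B\l asiok \cite{Bla18} reduced the space to $\Oh(\eps^{-2}\lg\delta^{-1}+\lg n)$ bits, matching the lower bounds of \cite{AMS96,JW13}.

\paragraph{Update time.}
The algorithm of \cite{Bla18} has update time $\poly(\lg n,\lg\delta^{-1})$. A variant in the same paper has update time $\Oh(\lg\delta^{-1}+\lg\lg n)$, but needs $\Oh(\lg\delta^{-1}\lg\lg n)$ additional bits. Karayel \cite{Kar23} gave a simpler algorithm with optimal space whose sketches can be merged. It still applies $\Theta(\lg\delta^{-1})$ hash functions to each element.

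The faster algorithms that we know of use more memory. Aamand et al.\ \cite{ADK20} obtain constant time for $\delta\ge1/\poly(n)$. They store $\Theta(\eps^{-2}\lg\delta^{-1})$ whole hash values, together with tables of $n^{\Omega(1)}$ bits. Ben-Eliezer, Jayaram, Woodruff and Yogev \cite{BJWY22} need very small $\delta$ for adversarially robust streaming. Their update time depends on $\delta$ roughly as $(\lg\lg\delta^{-1})^2$, and the term $\eps^{-2}\lg\delta^{-1}$ in their space bound is multiplied by $\lg n$.

\paragraph{Our contribution.}
We give an algorithm with the space bound of \cite{Bla18} and worst-case update time $\Oh(1+\lg\delta^{-1}/w)$, where $w\ge\lg n$ is the word size. There is no restriction on $\eps$ or $\delta$, and the space bound includes all seeds, tables and scratch memory.

For $\delta=1/\poly(n)$ this lowers the update time at optimal space from $\Omega(\lg n)$ to $\Oh(1)$, so both resources are now optimal. For example, a $1.01$-approximation with failure probability $n^{-100}$ needs a constant number of words and a constant number of instructions per element.

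The result has three limitations. When $\lg\delta^{-1}$ is much larger than $w$, we save a factor $w$ but do not reach constant time. A query takes time $\Oh(\lg(n/\delta))$, so we do not speed up the strong tracking algorithm of \cite{Bla18}, which reports after every update. Finally, our sketches are not mergeable.

\section{Notation}

We write $[n]=\{1,\ldots,n\}$, and $\lg$ for the binary logarithm. The machine is a word RAM with addition, subtraction, multiplication, integer division, comparisons, shifts, bitwise Boolean operations, and an instruction that returns a random word. Space is measured in bits. The sequence of updates and queries is fixed in advance, and a probability bound refers to any one query.

Apart from Theorem~\ref{thm:main} and its proof, we use the following normalization. The number $R=2^r$ is a power of $16$ larger than a suitable constant, $L$ is a power of two, and
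\[
\eps=1/R,\qquad K=R^2L,\qquad b=\lceil\lg n\rceil+L .
\]
We assume that $K<n$ and that operations on $\Oh(b)$-bit integers take constant time. An algorithm is \emph{efficient} if it always uses $\Oh(K+b)$ bits, $\Oh(1)$ time per update and $\Oh(b)$ time per query. An answer is \emph{accurate} if it equals $(1\pm\Oh(\eps))F_0$.

We often split an $\Oh(b)$-bit integer into $D$ \emph{fields} of $\sigma$ bits. If each field has a spare bit, we can test all fields for zero, or copy a selected set of fields, in constant time \cite{FW93}. The masks needed for this are multiples of $(2^{\sigma D}-1)/(2^\sigma-1)$.

We use four known results.

\begin{fact}[\cite{Die96}]\label{f:pair}
For uniform $(s+t)$-bit integers $\alpha,\beta$, the map $x\mapsto\lfloor((\alpha x+\beta)\bmod 2^{s+t})/2^s\rfloor$ from $s$-bit to $t$-bit integers has uniform and pairwise independent values.
\end{fact}
All our pairwise independent functions come from this family. Its distribution does not change when a constant is added to all values modulo $2^t$.

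\begin{fact}[{\cite[Lemma 2.3]{BR94}}]\label{f:br}
Let $X$ be a sum of $d$-wise independent variables in $[0,1]$, with $d\ge4$ even. Then $\P(|X-\E X|\ge a)\le8\big((d\E X+d^2)/a^2\big)^{d/2}$.
\end{fact}

\begin{fact}[\cite{Fre75}]\label{f:freedman}
Let $Y_0,\ldots,Y_t$ be a martingale whose increments are at most $\Delta$ in absolute value and whose conditional variances sum to at most $V$. Then $\P(|Y_t-Y_0|\ge a)\le2\exp(-a^2/(2V+a\Delta))$.
\end{fact}

\begin{fact}[\cite{KNW10}]\label{f:knw}
On a universe of size $R^{\Oh(1)}$, the KNW algorithm returns $(1\pm\eps)F_0$ with probability $0.99$. It uses $\Oh(R^2)$ bits, is initialized in time $R^{\Oh(1)}$, and handles an update or a query with $\Oh(1)$ operations on $\Oh(r)$-bit words in the worst case.
\end{fact}

\section{Overview of our approach}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\eps,\delta\in(0,1/2]$ and let the word size be $w\ge\lg n$. There is a streaming algorithm that answers any given query with $(1\pm\eps)F_0$, with probability at least $1-\delta$. It uses
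\[
\Oh\Big(\frac{\lg\delta^{-1}}{\eps^2}+\lg n\Big)\text{ bits}\qquad\text{and}\qquad\Oh\Big(1+\frac{\lg\delta^{-1}}{w}\Big)\text{ time per update.}
\]
A query takes time $\Oh(\lg(n/\delta))$, and initialization takes time polynomial in the space bound. These resource bounds hold for every input and every outcome of the random choices.
\end{theorem}

The algorithm has three parts, which are combined in Section~\ref{s:main}.

\subsection{Polynomial factor approximation}

We first need to know $\lg F_0$ within a constant factor at all times. The natural method keeps many one-bit sketches and waits until half of them are set. We do not know how to count the ones in a word in constant time without large tables. Instead we count the \emph{updates that change the word}. Section~\ref{s:clock} shows that this suffices.

\begin{theorem}\label{thm:clock}
Let $\ell_0$ be an integer with $32\le\ell_0=\Oh(b)$, and let $\lambda_j=2^{2^j\ell_0}$. With $\Oh(b)$ bits and constant update time, the stream can be cut online into consecutive phases $0,1,\ldots$ so that the following holds with probability $1-2^{-L}$. For all $j$, phase $j$ contains at most $\lambda_j^3$ distinct elements, and at least $\lambda_j$ if it has ended. A phase with $\lambda_j>n$ never ends.
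\end{theorem}

\subsection{Large cardinality regime}

Suppose that $F_0=2^{\Theta(m)}$. We run about $L/m$ estimators, each with failure probability $2^{-\Omega(m)}$. Each of them needs only an $\Oh(m)$-bit fingerprint of an element, so all fingerprints fit in $\Oh(1)$ words. Each can also ignore all but a $2^{-m/2}$ fraction of the elements. This leaves time $2^{\Omega(m)}$ for an element that is not ignored. That is enough to run the estimators as Turing machines, all in parallel, with one word operation per Boolean gate. Section~\ref{s:large} proves the following.

\begin{theorem}\label{thm:large}
There is an integer constant $c_0\ge32$ with the following property. For every multiple $m$ of $16$ with $c_0r\le m=\Oh(b)$, there is an efficient algorithm that is accurate with probability $1-\Oh(2^{-L})$ whenever $2^m\le F_0\le2^{13m}$. Given $m$, it can be started in constant time.
\end{theorem}

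\subsection{Small cardinality regime}

When $F_0\le\poly(R)$ we cannot afford to ignore so many elements. On the other hand, we now have room to process elements in batches. We halve the length of the keys repeatedly, doubling the independence of the hash function each time. This is the gradually increasing independence of Celis, Reingold, Segev and Wieder \cite{CRSW13}; see also \cite{MRRR14}. As in \cite{BJWY22}, we evaluate polynomials on a batch of points at once. The new point is that short keys can be packed, so that the $j$-th halving costs only $2^{-\Omega(j)}$ operations per key. The short keys are then stored in dictionaries, in a bitmap, and in copies of KNW, with each key sent to just one copy. The details are in Section~\ref{s:small}.

\begin{theorem}\label{thm:small}
Fix an integer $C\ge1$ and let $R$ be sufficiently large in terms of $C$. There is an efficient algorithm that is accurate with probability $1-\Oh(2^{-L})$ whenever $F_0\le R^C$. It is initialized in time $\poly(K,b)$.
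\end{theorem}

\subsection{Pseudorandom construction}

Theorems~\ref{thm:clock} and~\ref{thm:large} need many hash functions that share one short seed, fail almost independently, and can all be evaluated together in constant time. The expander walks of \cite{Bla18,Kar23} provide the first two properties. We obtain all three from the digits of
\[
\rho\cdot\big(a\wedge h(x)\big),
\]
where $h$ is pairwise independent, $a$ is a random mask, $\rho$ is a random multiplier, and $\wedge$ is bitwise AND. The pattern of encoding, masking and mixing comes from the linear-size hash functions of Ishai, Kushilevitz, Ostrovsky and Sahai \cite{IKOS08}, and Miltersen \cite{Mil98} used multiplication as an error-correcting code. What we need, and prove in Section~\ref{s:hash}, is independence between digits that are evaluated at \emph{different} pairs of elements.

\section{Polynomial factor approximation}\label{s:clock}

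We begin by stating the pseudorandom lemma, whose proof is in Section~\ref{s:hash}. We then use it to prove Theorem~\ref{thm:clock}.

\begin{definition}[Pair statistic]
A \emph{pair statistic} is a non-negative function $F$ of a map $y:[n]\to\{0,1\}^k$ that can be written as
\[
F(y)=\sum_t\phi_t\big(y(x_t),y(x_t')\big),\qquad\sum_t\|\phi_t\|_\infty\le2^{3k},
\]
where $x_t,x'_t\in[n]$ are fixed. The terms $\phi_t$ may take negative values. We write $\bar F$ for the mean of $F$ under a uniformly random $y$.
\end{definition}

\begin{lemma}\label{l:hash}
Let $k,D\ge1$ with $kD=\Oh(b)$, and let $\sigma=6k+4$. There is a distribution on tuples of maps $y_0,\ldots,y_{D-1}:[n]\to\{0,1\}^k$ with the following properties.
\begin{enumerate}
\item A tuple is sampled in constant time and stored in $\Oh(b)$ bits. Given $x$, the values $y_0(x),\ldots,y_{D-1}(x)$ are computed in constant time, packed in $D$ fields of $\sigma$ bits.
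\item For every pair statistic $F$ and every $I\subseteq\{0,\ldots,D-1\}$,
\[
\P\big(\forall i\in I,\ F(y_i)\ge1\big)\le(\bar F+2^{-k})^{|I|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
Consider a phase with $\lambda=\lambda_j=2^\ell\le n$. At its start, draw a fresh tuple from Lemma~\ref{l:hash} with $k=2\ell$ and $D=\lceil64b/\ell\rceil$. Keep one flag in each field, initially clear. An update $x$ sets flag $i$ for all $i$ with $y_i(x)=0$. A counter records the number of updates that have changed at least one flag. The phase ends as soon as the counter is at least $\min\{\lambda,D/8\}$. The space and time bounds are clear.

Condition on the earlier phases, so that the rest of the stream is fixed.

\emph{Ending early.} A repeated element changes no flag. So if the phase ends with fewer than $\lambda$ distinct elements, at least $D/8$ flags are set. Let $S$ consist of the first $\lambda$ distinct elements of the remaining stream, or all of them if there are fewer. The statistic $F(y)=\#\{x\in S:y(x)=0\}$ has $\bar F\le1/\lambda$. By Lemma~\ref{l:hash} and a union bound over $I$, an early end has probability at most $2^D(2/\lambda)^{D/8}$.

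\emph{Ending late.} Let $S$ now consist of the first $\lambda^3$ distinct elements, and suppose that the phase continues after all of them have arrived. The elements that have changed a flag form a set $S_0\subseteq S$ with $|S_0|<\min\{\lambda,D/8\}$. Each $y_i$ either has a zero in $S_0$ or has no zero in $S$. Hence $F(y_i)\ge1$ for all $i$, where
\[
F(y)=\#\{x\in S_0:y(x)=0\}+\frac1{\lambda^2}\Big(\sum_{x\in S}\big(\mathbf 1[y(x)=0]-\lambda^{-2}\big)\Big)^2 .
\]
For fixed $S_0$ this is a pair statistic with $\bar F\le2/\lambda$. There are at most $(\lambda^3+1)^{D/8}\le\lambda^{D/2}$ choices of $S_0$. So a late end has probability at most $\lambda^{D/2}(3/\lambda)^D$.

Since $\ell\ge32$, both bounds are at most $2^{-\ell D/16}\le2^{-4b}$. At most $b$ phases have $\lambda_j\le n$, and a union bound finishes the proof.
\end{proof}

\section{Large cardinality regime}\label{s:large}

This section proves Theorem~\ref{thm:large}. The estimators that we run in parallel are given by the next lemma. It is essentially the main theorem of \cite{Bla18}. We also need the memory used \emph{during} an update to obey the space bound, so Appendix~\ref{a:slow} gives a short proof.

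\begin{lemma}\label{l:slow}
There is a fixed randomized Turing machine with the following behavior on parameters $R$, $\Lambda\ge1$ and $k\ge\max\{r,\Lambda\}$. It processes a stream of $k$-bit keys using $\Oh(R^2\Lambda+k)$ tape cells in total. Initialization and each update take $(Rk)^{\Oh(1)}$ steps. After each update it holds an $\Oh(k)$-bit estimate, and after any fixed prefix this estimate is accurate with probability $1-2^{-\Lambda}$.
\end{lemma}

Set
\[
k=27m,\qquad q=2^{-m/2},\qquad T=2^{m/8},\qquad D=\lceil32L/m\rceil,\qquad\Lambda=\lceil4L/D\rceil+4 .
\]
Then $kD=\Oh(b)$, $\Lambda D=\Oh(L)$, $\Lambda\le k$ and $R\le2^{m/16}$.

\paragraph{The algorithm.}
Draw $y_0,\ldots,y_{D-1}$ from Lemma~\ref{l:hash}. Say that $x$ \emph{passes} a map $y$ if the first $m/2$ bits of $y(x)$ are zero. Cut the stream into \emph{rounds} of $T$ updates. For each $i$ we keep a buffer that holds one key and is empty at the start of a round. If an update $x$ passes $y_i$, buffer $i$ is overwritten with $y_i(x)$. All buffers are updated together in constant time.

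We also run $D$ independent machines from Lemma~\ref{l:slow}. They are initialized during the first round. During each later round, machine $i$ processes the key, if any, that was in buffer $i$ when the previous round ended. A query takes the estimates from the last round that has been fully processed, and returns their median divided by $q$.

\paragraph{Time and space.}
We simulate the machines by bit slicing \cite{Bih97}. Encode a configuration with $\Oh(1)$ bits per tape cell, recording the symbol and, if the head is there, the state. One step replaces each cell by a fixed Boolean function of that cell, its two neighbors and one random bit. A step is thus a regular sequence of $\Oh(R^2\Lambda+k)$ Boolean gates. A machine that has finished stays idle.

Store bit number $t$ of machine $i$ in an array of $\sigma D$-bit integers: in entry $\lfloor t/\sigma\rfloor$, field $i$, position $t\bmod\sigma$. One gate is then applied to all $D$ machines with $\Oh(1)$ shifts and Boolean operations. The array takes $\Oh(D(R^2\Lambda+k))=\Oh(K+b)$ bits.

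The work of a round consists of loading the keys (or clearing the tapes and writing the parameters), simulating the machines, and copying the estimates to one of two alternating output areas. This takes $(Rm)^{\Oh(1)}$ operations, regardless of $D$. If $c_0$ is large enough, it is at most $T$, so we can do it at constant cost per update. Starting the algorithm only requires drawing the hash function and computing $\Oh(1)$ masks. A query finds the median bit by bit in time $\Oh(kD)$.

\paragraph{Correctness.}
Let $S$ be the set of elements in the fully processed rounds, and let $N=|S|$. At most $2T$ updates are missing, so $(1-\eps)F_0\le N\le F_0$ and $N\ge2^{m-1}$. For a map $y$ define three counts:
\begin{itemize}
\item $Z_1$ is the number of $x\in S$ that pass $y$;
\item $Z_2$ is the number of ordered pairs $x\ne x'$ in $S$ that both pass $y$, where $x'$ occurs in the round of the first occurrence of $x$;
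\item $Z_3$ is the number of pairs $x\ne x'$ in $S$ with $y(x)=y(x')$.
\end{itemize}
The function
\[
F=\frac{(Z_1-qN)^2}{(\eps qN)^2}+\frac{Z_2}{\eps qN}+Z_3
\]
is a pair statistic, because $\eps qN\ge1$ and $3N^2\le2^{3k}$. It satisfies
\[
\bar F+2^{-k}\le\frac{R^2}{qN}+RTq+(N^2+1)2^{-k}\le2^{1-3m/8}+2^{-5m/16}+2^{1-m}\le2^{-m/4}.
\]
If $x$ passes and no other element passes in the round of its first occurrence, then its key reaches the machine. Hence $F(y_i)<1$ implies that machine $i$ receives between $(1-2\eps)qN$ and $(1+\eps)qN$ distinct keys.

By Lemma~\ref{l:hash}, the probability that $F(y_i)\ge1$ for at least $D/4$ indices is at most $2^D2^{-mD/16}\le2^{-mD/32}\le2^{-L}$. Given the maps $y_i$, the inputs of the machines are fixed, and the machines fail independently. At least $D/4$ of them fail with probability at most $2^D2^{-\Lambda D/4}\le2^{-L}$. Outside these two events, more than half of the estimates equal $(1\pm\Oh(\eps))qF_0$. This proves Theorem~\ref{thm:large}.\qed

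\section{Small cardinality regime}\label{s:small}

Here we prove Theorem~\ref{thm:small}. Let $S$ be the set of elements seen before the query, and let $N=|S|\le R^C$. Constants may depend on $C$.

\subsection{Shortening the keys}

Let $f^*$ be the least power of two that is at least $(4C+4)r$, and let $W$ be the least power of two that is at least $8L+f^*$. Thus $W=\Oh(L+r)$. Put
\[
J=\min\{\lg(W/f^*),\,Cr\},\qquad f_j=W/2^j,\qquad d_j=(20C+30)2^j\qquad(0\le j\le J).
\]
Choose primes $2^{f_j}<p_j<2^{f_j+1}$, and independent uniformly random polynomials $A_j$ of degree less than $d_j$ over $\mathbb F_{p_j}$. With rejection sampling and the Miller--Rabin test, this takes time $\poly(b)$ and $\Oh(b)$ bits of scratch space, and fails with probability at most $2^{-L}$.

The \emph{level-$j$ key} $\kappa_j(x)$ of an element has $f_j$ bits. The map $\kappa_0$ is pairwise independent, and
\[
\kappa_{j+1}(x)=A_j(\kappa_j(x))\bmod2^{f_{j+1}}.
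\]

\begin{lemma}\label{l:loss}
With probability $1-2^{-L}$, we have $|\kappa_j(S)|>N-2^j$ for all $j\le J$.
\end{lemma}
\begin{proof}
Note that $2N^2\le2^{f^*/2}$. So $\kappa_0$ is injective on $S$ except with probability $2^{-W/2}$.

Now fix $\kappa_j$ and let $t=2^j$. If $|\kappa_{j+1}(S)|\le|\kappa_j(S)|-t$, then the graph of colliding pairs on $\kappa_j(S)$ contains a forest with $t$ edges. Such a forest has at most $2t\le d_j$ vertices, so their images are independent. Each image takes any given value with probability at most $2^{1-f_{j+1}}$. A union bound over forests gives probability at most
\[
(N^22^{1-f_{j+1}})^t\le2^{-tf_{j+1}/2}=2^{-W/4}.
\]
If none of these events occurs, fewer than $2^j$ keys are lost up to level $j$. Finally, $(J+1)2^{-W/4}\le2^{-L}$.
\end{proof}

The following lemma, proved in Appendix~\ref{a:eval}, lets us compute the keys quickly.

\begin{lemma}\label{l:eval}
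Given $2^j$ residues modulo $p_j$, packed in fields of $16f_j$ bits, their images under $A_j$ can be computed in the same format in time $\Oh((j+1)2^{3j/4})$. This uses $\Oh(W)$ bits, including precomputed constants.
\end{lemma}

Choose levels $0=j_0<j_1<\cdots<j_U=J$ with $j_u-j_{u-1}\le r/2$ and $U\le2C$. The keys are computed by a pipeline with $U$ segments. Segment $u$ collects a batch of $2^{j_u}$ keys of level $j_{u-1}$, which takes $\Oh(\sqrt RW)$ bits, and converts them to level $j_u$.

At level $j$ the batch occupies $s=2^{j_u-j}$ integers with $2^j$ fields each. Key number $i$ is in integer $i\bmod s$, field $\lfloor i/s\rfloor$. We apply Lemma~\ref{l:eval} to each integer and truncate the fields to $f_{j+1}$ bits. Then, for each $t<s/2$, we shift integer $t+s/2$ by half a field and add it to integer $t$. The result is the layout for level $j+1$. The last segment also evaluates $A_J$ on its output. The time per key is
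\[
\Oh\Big(1+\sum_{j\ge0}(j+1)2^{-j/4}\Big)=\Oh(1).
\]
To make this a worst-case bound, a segment collects one batch while it converts the previous batch and emits the one before that, one key per update.

The pipeline, with its seeds and constants, takes $\Oh((\sqrt R+J)W+b)=\Oh(K+b)$ bits. Its delay is $\Oh(2^J)=\Oh(b)$ updates. A query first empties the pipeline by repeating the last element that many times, which does not change $S$. We therefore ignore the delay from now on.

\paragraph{Groups.}
When $J=\lg(W/f^*)$, we also divide the level-$J$ keys into $G=LR^{7/4}$ \emph{groups}. Key $z$ belongs to group $A_J(z)\bmod G$. Writing $P=2^J=W/f^*\le R^C$, we have
\begin{equation}\label{e:P}
\frac L{(C+1)r}\le P\le3L,\qquad G\le R^{C+2}\le p_J,\qquad G^PR^{-d_J/10}\le R^{-(C+1)P}\le2^{-L}.
\end{equation}
The groups of distinct keys are $d_J$-wise independent, and each group has probability at most $2/G$.

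\subsection{Counting with dictionaries}

The next lemma is a packed form of the dynamic fusion tree \cite{PT14}; see Appendix~\ref{a:dict}.

\begin{lemma}\label{l:dict}
Let $f$ divide $W$ and let $s\le W^{\Oh(1)}$. A set of at most $s$ keys of $f$ bits can be maintained under insertions, together with its size, deterministically, in $\Oh(sf+W)$ bits and constant worst-case time.
\end{lemma}

\begin{lemma}\label{l:tiny}
There is an efficient algorithm that, with probability $1-\Oh(2^{-L})$, either gives an accurate answer or correctly declares that $N\ge R^{3/2}2^J$.
\end{lemma}
\begin{proof}
Suppose first that $R\le W^8$. For each $u\le U$, store the level-$j_u$ keys in a dictionary. It becomes \emph{full}, and stops, when it holds $R^{3/2}2^{j_u}\le W^{13}$ keys. By Lemma~\ref{l:dict} it takes $\Oh(R^{3/2}W)=\Oh(K)$ bits. If all dictionaries are full, we make the declaration. Otherwise we report the size of the first one that is not full, say number $u$. By Lemma~\ref{l:loss}, the error is less than $2^{j_u}$. For $u=0$ the answer is exact. For $u\ge1$ the previous dictionary is full, so $N\ge R^{3/2}2^{j_{u-1}}\ge R2^{j_u}$ and the answer is accurate.

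Suppose now that $R>W^8$. Then $J=\lg(W/f^*)$, so groups are defined, and $P\le W<R^{1/8}$. Hold each level-$0$ key in a queue until the pipeline has found its group. Then insert it in a dictionary for that group, which has room for $d_J+P$ keys. The total space is $\Oh(GW^2)=\Oh(K)$. Stop and make the declaration when $R^{3/2}P$ keys have been stored. Until then, report the number of stored keys.

Under the event of Lemma~\ref{l:loss}, this count is exact unless a group runs out of room. In that case the first $R^{3/2}P$ distinct elements have $d_J$ different level-$J$ keys in one group. By \eqref{e:P}, this has probability at most
\[
G\,(2R^{3/2}P/G)^{d_J}\le G\,(2R^{-1/8})^{d_J}\le GR^{-d_J/10}\le2^{-L}.\qedhere
\]
\end{proof}

\subsection{Counting with independent groups}

It remains to treat $R^{3/2}2^J\le N\le R^C$. This forces $J<Cr$, so groups are defined. Let $\mu=\max\{R^{1/4},N/G\}$. By \eqref{e:P},
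\begin{equation}\label{e:mu}
\eps N/\mu\ge\min\{R^{1/4}P,\ LR^{3/4}\}\ge R^{1/8}L .
\end{equation}
Let $N_g$ be the number of keys of $\kappa_J(S)$ in group $g$. Call the group and its keys \emph{light} if $N_g\le3\mu$. Let $N'$ be the number of light keys.

\begin{lemma}\label{l:light}
With probability $1-\Oh(2^{-L})$, we have $N'\ge(1-\eps)N$.
\end{lemma}
\begin{proof}
Fix $\kappa_J$. A given set of $P$ groups receives at most $2P\mu$ keys in expectation. By Fact~\ref{f:br}, it receives more than $3P\mu$ keys with probability at most
\[
8\Big(\frac{2d_JP\mu+d_J^2}{P^2\mu^2}\Big)^{d_J/2}\le8\Big(\frac{3(20C+30)^2}{R^{1/4}}\Big)^{d_J/2}\le R^{-d_J/10}.
\]
By \eqref{e:P}, with probability $1-2^{-L}$ this happens for no set of $P$ groups. Then fewer than $P$ groups are not light, and together they hold at most $3P\mu$ keys. With Lemma~\ref{l:loss} and \eqref{e:mu}, we get $N-N'\le P+3P\mu\le12L\mu\le\eps N$.
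\end{proof}

Let $B=512K$. As in two-level hashing \cite{DM90}, each group $g$ has its own pairwise independent function $h_g$ from level-$J$ keys to $\{0,\ldots,B-1\}$. These functions are independent of each other and take $\Oh(Gr)=\Oh(K)$ bits. We keep a bitmap of $B$ bits, as in linear counting \cite{WVT90}, and $16L$ independent copies of KNW. A key $z$ in group $g$ sets bit $h_g(z)$ and is inserted in copy $h_g(z)\bmod16L$. This takes constant time and $\Oh(K)$ bits.

We maintain the number $Z$ of clear bits. If $Z\ge B/2$, the answer is $B\ln(B/Z)$, which we compute to within $\pm1$ from $\Oh(r)$ terms of its power series. Otherwise the answer is $16L$ times the median of the KNW estimates.

In the next two proofs we condition on $\kappa_J$ and on the groups, and assume the conclusion of Lemma~\ref{l:light}.

\begin{lemma}\label{l:bitmap}
If $R^{3/2}P\le N\le B$, then $B\ln(B/Z)=(1\pm\Oh(\eps))N$ with probability $1-\Oh(2^{-L})$.
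\end{lemma}
\begin{proof}
Here $\mu\le512R^{1/4}$, so $9\mu^2\le N$. Number the light groups $1,2,\ldots$, and let $Z_g$ be the number of bits missed by the first $g$ of them. Group $g$ hits every bit with the same probability $\pi_g$, and inclusion--exclusion gives
\[
N_g/B-(N_g/B)^2\le\pi_g\le N_g/B .
\]
Therefore $Y_g=Z_g\prod_{g'>g}(1-\pi_{g'})$ is a martingale, and $Y_0=B\exp(-(1\pm\Oh(\eps))N/B)$. Its increments are at most $3\mu$ in absolute value.

Write $Z_{g-1}-Z_g=N_g-X-X'$. Here $X$ counts the keys of group $g$ that land on a bit set by an earlier group, and $X'$ counts those of the other keys that land on a bit set by an earlier key of group $g$. Conditionally on the earlier groups, pairwise independence gives
\[
\Var X\le N_gN/B,\qquad\E X'^2\le N_g\E X'\le N_g^3/B\le N_gN/B .
\]
So the conditional variances of the martingale sum to at most $4N^2/B$. By Fact~\ref{f:freedman}, its final value differs from $Y_0$ by $\eps N$ or more with probability at most
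\[
2\exp\Big(-\frac{\eps^2N^2}{8N^2/B+3\mu\eps N}\Big)\le2e^{-L},
\]
where we used $\eps^2B=512L$ and \eqref{e:mu}. The keys that are not light set at most $\eps N$ further bits. Hence $Z=Y_0\pm2\eps N$, and the claim follows because $Y_0\ge B/3$.
\end{proof}

\begin{lemma}\label{l:copies}
If $N\ge B/4$, then $16L$ times the median of the KNW estimates is $(1\pm\Oh(\eps))N$ with probability $1-\Oh(2^{-L})$.
\end{lemma}
\begin{proof}
Let $n_c$ be the number of light keys sent to copy $c$. Fix signs $s_c\in\{-1,1\}$ with average $\bar s$. Then
\[
\sum_cs_c\Big(n_c-\frac{N'}{16L}\Big)=\sum_{g\text{ light}}\ \sum_{z\text{ in }g}\big(s_{h_g(z)\bmod16L}-\bar s\big).
\]
The inner sums are independent. Each has mean zero, variance at most $N_g$, and absolute value at most $6\mu$. Since $\eps^2N\ge128L$, Fact~\ref{f:freedman} and \eqref{e:mu} show that the total exceeds $\eps N$ with probability at most $2e^{-32L}$. By a union bound over the $2^{16L}$ choices of signs,
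\[
\sum_c\Big|n_c-\frac{N'}{16L}\Big|\le\eps N
\]
except with probability $2^{-L}$.

At most $\eps N$ keys are not light. By Markov's inequality, three quarters of the copies therefore receive $(1\pm\Oh(\eps))N/(16L)$ distinct keys. Given their inputs, the copies fail independently, and $2L$ or more fail with probability at most $(8e/100)^{2L}\le2^{-L}$. Otherwise more than half of the estimates equal $(1\pm\Oh(\eps))N/(16L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Use the answer of Lemma~\ref{l:tiny} if there is one, and otherwise the answer described above. We check that the right estimator is chosen, outside events of total probability $\Oh(2^{-L})$.

If $N\le B$, the bitmap estimate is accurate by Lemma~\ref{l:bitmap}. It is rejected only if it exceeds $B\ln2$, and then $N\ge B/4$, so Lemma~\ref{l:copies} applies. If $N>B$, apply Lemma~\ref{l:bitmap} to the first $B$ distinct elements. They already make $Z<B/2$, so the KNW copies are used, and Lemma~\ref{l:copies} applies again.
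\end{proof}

\section{Combining the regimes}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\lg\delta^{-1}\le w+2$. Choose $R=\Theta(1/\eps)$ and $L=\Theta(\lg\delta^{-1})$ with large enough constants. Then $b=\Oh(w)$. If $K\ge n$, we count exactly with an array of $n$ bits. Otherwise the normalization of Section~2 applies, and it suffices to give an efficient algorithm that is accurate with probability $1-\Oh(2^{-L})$.

We run the following algorithms with independent randomness:
\begin{itemize}
\item the algorithm of Theorem~\ref{thm:clock} with $\ell_0=c_0r$;
\item the algorithm of Theorem~\ref{thm:small} with $C=24c_0+1$, which answers queries in phases $0,\ldots,3$;
\item for each $j\ge4$, the algorithm of Theorem~\ref{thm:large} with $2^m=\lambda_j^{1/4}$. It starts at the beginning of phase $j-3$, answers queries in phase $j$, and is discarded when phase $j$ ends.
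\end{itemize}
At most four algorithms of the last kind are alive at a time. They all have $m=\Oh(b)$, because a phase with $\lambda_j>n$ never ends. So the combination is efficient.

Condition on the phases, and assume that they satisfy the conclusion of Theorem~\ref{thm:clock}. In phase $j$ we have $F_0\le\sum_{i\le j}\lambda_i^3\le2\lambda_j^3$. For $j\le3$ this is at most $R^C$, so Theorem~\ref{thm:small} applies.

For $j\ge4$ we also have $F_0\ge\lambda_{j-1}=\lambda_j^{1/2}$. The algorithm that answers has read a fixed suffix of the stream, and has missed at most $2\lambda_{j-4}^3=2\lambda_j^{3/16}\le F_0/R$ distinct elements. The number of distinct elements in the suffix is therefore between $\lambda_j^{1/2}/2\ge2^m$ and $2\lambda_j^3\le2^{13m}$, and Theorem~\ref{thm:large} applies.

Finally, suppose that $\lg\delta^{-1}>w+2$. Run $t=\lceil2\lg\delta^{-1}/w\rceil$ independent copies of the algorithm above, each with failure probability $2^{-w-2}$, and report the median. It is wrong with probability at most $2^t(2^{-w-2})^{t/2}\le\delta$. The space is $\Oh(tw/\eps^2)=\Oh(\eps^{-2}\lg\delta^{-1})$. An update takes time $\Oh(t)$ and a query takes time $\Oh(tw)$.
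\end{proof}

\section{Pseudorandom construction}\label{s:hash}

We now prove Lemma~\ref{l:hash}. Put $M=200kD+\lceil\lg n\rceil$ and $M'=M+\sigma D$. Draw independently a pairwise independent function $h$ from $[n]$ to $M$-bit integers, a uniform $M$-bit integer $a$, and a uniform $M'$-bit integer $\rho$. Define
\[
H(x)=\rho\cdot(a\wedge h(x))\bmod2^{M'},\qquad\theta_i(x)=\frac{2^{\sigma i}H(x)}{2^{M'}}\bmod1,\qquad y_i(x)=\lfloor2^k\theta_i(x)\rfloor .
\]
Thus the top $\sigma D$ bits of $H(x)$ form $D$ fields, and $y_i(x)$ consists of the first $k$ bits of field $i$, counting from the top. This proves the first part of the lemma.

For the second part we use Fourier analysis. Write $\mathrm e(t)=e^{2\pi\mathrm it}$.

\begin{lemma}\label{l:char}
Let $u_{i,x}$, for $0\le i<D$ and $x\in[n]$, be integers with $|u_{i,x}|<2^\sigma$, not all zero. Suppose that for each $i$ at most two of them are non-zero. Then
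\[
0\le\E\,\mathrm e\Big(\sum_{i,x}u_{i,x}\theta_i(x)\Big)\le(7/8)^M .
\]
\end{lemma}
\begin{proof}
Let $a_j$ and $h(x)_j$ denote bit $j$ of $a$ and of $h(x)$. Modulo $1$, the sum in the statement equals $\rho Z/2^{M'}$, where
\[
Z=\sum_{j<M}a_j2^jU_j,\qquad U_j=\sum_{i,x}2^{\sigma i}u_{i,x}h(x)_j .
\]
Averaging over $\rho$ shows that the expectation is $\P(Z\equiv0\bmod2^{M'})$.

Let $i$ be the least index with a non-zero coefficient. Choose $x\ne x'$ such that $u_{i,x}\ne0$ and $u_{i,z}=0$ for $z\notin\{x,x'\}$. Let $2^\nu$ be the largest power of two dividing $2^{\sigma i}u_{i,x}$. Then $\nu<\sigma(i+1)\le\sigma D$. Put
\[
\mathcal J=\{j<M:h(x)_j=1,\ h(x')_j=0\}.
\]
For $j\in\mathcal J$ we have $U_j\equiv2^{\sigma i}u_{i,x}\pmod{2^{\sigma(i+1)}}$. So the largest power of two dividing $2^jU_j$ is $2^{j+\nu}$, which is less than $2^{M'}$. These powers are distinct, and hence all subset sums of $(2^jU_j)_{j\in\mathcal J}$ are distinct modulo $2^{M'}$.

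Fix $h$ and the bits of $a$ outside $\mathcal J$. At most one setting of the remaining bits makes $Z\equiv0$, so $\P(Z\equiv0)\le\E2^{-|\mathcal J|}$. The pair $(h(x),h(x'))$ is uniform, so each $j$ lies in $\mathcal J$ independently with probability $1/4$. Thus $\E2^{-|\mathcal J|}=(7/8)^M$.
\end{proof}

To pass from characters to digits we use Selberg's majorants.

\begin{fact}[{\cite[Chapter 1]{Mon94}}]\label{f:selberg}
For every arc of $\mathbb R/\mathbb Z$ of length $\alpha$ and every integer $Q\ge1$, there is a real trigonometric polynomial of degree less than $Q$ that is everywhere at least the indicator of the arc and has mean $\alpha+1/Q$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{l:hash}, second part]
We may assume that $x_t\ne x'_t$ in every term of $F$, since a function of one element can be given a dummy second argument.

The function $\phi_t+\|\phi_t\|_\infty$ is a non-negative combination of the $2^{2k}$ indicators $\mathbf 1[y(x_t)=v]\,\mathbf 1[y(x_t')=v']$. Thus $F$ is a non-negative combination of such indicators, with total weight at most $2^{5k+1}$, minus a constant that is at most $2^{3k}$.

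When $y=\lfloor2^k\theta\rfloor$, the condition $y(x)=v$ says that $\theta(x)$ lies in an arc of length $2^{-k}$. Replace the indicator of each such arc by its majorant from Fact~\ref{f:selberg} with $Q=2^\sigma$. We obtain a trigonometric polynomial $F^+$ in the variables $\theta(x)$, with the following properties.
\begin{itemize}
\item $F^+(\theta)\ge F(\lfloor2^k\theta\rfloor)\ge0$ for all $\theta$.
\item Each character of $F^+$ involves at most two elements, with frequencies less than $2^\sigma$ in absolute value.
\item The constant term is at most $\bar F+2^{5k+1}\cdot3\cdot2^{-\sigma}\le\bar F+2^{-k-1}$.
\item The absolute values of the coefficients sum to at most $2^{3k}+2^{5k+1}2^{2\sigma+2}\le2^{29k}$. Indeed, a majorant is non-negative with mean at most $1$, so its coefficients are at most $1$ in absolute value.
\end{itemize}

Let $I$ be non-empty, and expand $\prod_{i\in I}F^+(\theta_i)$ into characters. Lemma~\ref{l:char} applies to every term except the product of the constant terms. Since $(7/8)^M\le2^{-31kD}$,
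\[
\P\big(\forall i\in I,\ F(y_i)\ge1\big)\le\E\prod_{i\in I}F^+(\theta_i)\le(\bar F+2^{-k-1})^{|I|}+2^{-2kD}\le(\bar F+2^{-k})^{|I|}.
\]
The last step uses $2^{-2kD}\le(2^{-k-1})^{|I|}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{An estimator with small work space}\label{a:slow}

\begin{proof}[Proof of Lemma~\ref{l:slow}]
We follow \cite{Bla18} in taking seeds from an expander walk. To avoid compressing counters, we restart the estimators and let them miss a negligible prefix of the stream, as in \cite{BJWY22}.

A \emph{walk} is a sequence of $t$ pairwise independent functions on $k$-bit keys, with $\Oh(k)$-bit values, whose seeds are the vertices of a random walk on the Gabber--Galil expander \cite{GG81}. It is stored in $\Oh(k+t)$ bits, and its functions can be generated one by one in space $\Oh(k+t)$. By \cite{Gil98}, a property that holds for a random function with probability at least $0.9$ holds for more than $2t/3$ functions of the walk, except with probability $2^{-\Omega(t)}$.

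\emph{A rough count.} Cut the stream into stages $j=0,\ldots,k+4$, the last of which never ends. Stage $j$ draws a fresh walk of length $\Theta(k)$ and keeps one flag for each function $h$. The flag is set when a key with $h(z)\equiv0\pmod{2^j}$ arrives. The stage ends when half of the flags are set.

A set of at most $2^j/10$ keys sets a given flag with probability at most $0.1$. By Chebyshev's inequality, a set of $10\cdot2^j$ keys sets it with probability at least $0.9$. So, except with probability $2^{-k-1}$, every stage $j$ contains at most $10\cdot2^j$ distinct keys, and more than $2^j/10$ if it has ended. Condition on stages with this property.

Let \emph{epoch} $u$ consist of the stages $ur,\ldots,(u+1)r-1$. When it begins we have $F_0\le10R^u$. During it we have $F_0\le10R^{u+1}$, and also $F_0\ge R^u/20$ if $u\ge1$.

\emph{The estimate.} The estimator for epoch $u$ starts with epoch $\max\{0,u-2\}$, so at most three estimators are alive at a time. It misses at most a $200/R^2\le\eps$ fraction of the distinct keys. Let $N$ be the number that it sees, and let $q=\min\{1,R^{3-u}\}$.

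The estimator draws a walk of length $t=\Theta(\Lambda)$. Each function of the walk uses some output bits to sample keys at rate $q$, and other output bits to rename the sampled keys into $[R^{10}]$. It feeds the new names to its own independent copy of KNW. The estimate is the median of the $t$ results, divided by $q$.

We have $qN\le10R^4$, so two sampled keys get the same name with probability at most $100/R^2$. If $q<1$, then $qN\ge R^3/40$, and by Chebyshev's inequality the sample has size $(1\pm\eps)qN$ except with probability $40/R$. Hence, except with probability $2^{-\Omega(t)}$, more than $2t/3$ copies receive $(1\pm\eps)qN$ distinct names. By the Chernoff bound, fewer than $t/6$ copies fail, again except with probability $2^{-\Omega(t)}$. For a suitable $t$, the median is accurate with probability $1-2^{-\Lambda-1}$.

The total space, including scratch memory, is $\Oh(k+\Lambda R^2)$. Initialization and updates take time $(Rk)^{\Oh(1)}$. A Turing machine simulates this algorithm with a constant factor more space and polynomially more time.
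\end{proof}

\subsection{Packed polynomial evaluation}\label{a:eval}

\begin{proof}[Proof of Lemma~\ref{l:eval}]
Write $P=2^j$ here, and drop the index $j$ from $f,p,d,A$. Note that $d=\Oh(P)$, $d\le2^f$ and $Pf=W$. A \emph{vector} is a list of $\Oh(P)$ residues in fields of $16f$ bits. We view it as a polynomial in $X$, where multiplication by $X$ is a shift by one field.

\emph{Sums and polynomial products take constant time.} They are computed by integer arithmetic, and every resulting coefficient $z$ is less than $2^{4f}$. For such $z$ we have
\[
\lfloor z/p\rfloor=\big\lfloor z\lceil2^{6f}/p\rceil/2^{6f}\big\rfloor .
\]
So all fields are reduced modulo $p$ by two multiplications, a shift, a mask and a subtraction.

\emph{A coordinatewise product takes time $\Oh(\sqrt P)$.} We handle $t=\lceil\sqrt P\rceil$ coordinates in constant time. Let $u=\sum_{i<t}u_iX^i$ and $v=\sum_{i<t}v_iX^i$.
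\begin{enumerate}
\item Multiply $v$ by $\sum_{i<t}X^{it}$ and mask, to obtain $\sum_iv_iX^{i(t+1)}$.
\item Multiply by $u$ and mask, to obtain $\sum_iu_iv_iX^{i(t+2)}$.
\item Multiply by $\sum_{i<t}X^{i(t+1)}$. The coefficient of $X^{(t-1)(t+1)+i}$ is now $u_iv_i$.
\end{enumerate}
In each product the $t^2$ monomials are distinct and have degree $\Oh(P)$.

\emph{Evaluation.} We use one level of transposed multipoint evaluation \cite{BLS03}. Let $A(x)=\sum_{e<d}a_ex^e$ and $\tilde A=\sum_{e<d}a_eX^{d-1-e}$. Then $A(x)$ is the coefficient of $X^{d-1}$ in the power series $\tilde A/(1-xX)$.

Split the points into blocks of size $s$, a power of two with $s=\Theta(P^{1/4})$ and $s\le P$. For a block $x_1,\ldots,x_s$ let
\[
Q=\prod_i(1-x_iX),\qquad Q_i=\frac Q{1-x_iX},\qquad V=\frac{\tilde A}Q\bmod X^d .
\]
Writing $[X^e]$ for a coefficient, we have
\begin{equation}\label{e:eval}
A(x_i)=\sum_{e<s}[X^e]Q_i\cdot[X^{d-1-e}]V,\qquad[X^e]Q_i=[X^e]Q+x_i[X^{e-1}]Q_i .
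\end{equation}

Give each block $s$ consecutive fields. For any $e$, we can copy field $e$ of every block to all fields of that block in constant time, by a shift, a mask and a multiplication by $\sum_{i<s}X^i$. The computation has three steps.

First we compute the $s$ non-constant coefficients of $Q$ for all blocks together, multiplying in one factor $1-x_iX$ at a time. This takes $s$ coordinatewise products.

Next we treat the blocks one at a time. We compute $V$ from the identity
\[
1/Q\equiv\prod_{2^e<d}\big(1+(1-Q)^{2^e}\big)\pmod{X^d},
\]
using $\Oh(\lg d)$ polynomial products, and store its top $s$ coefficients in the fields of the block.

Finally we apply \eqref{e:eval} to all points together, for $e=0,\ldots,s-1$. This takes $2s$ coordinatewise products.

The total time is $\Oh(s\sqrt P+(P/s)\lg d)=\Oh((j+1)P^{3/4})$, and only $\Oh(1)$ vectors and masks are stored.
\end{proof}

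\subsection{Packed dictionaries}\label{a:dict}

\begin{proof}[Proof of Lemma~\ref{l:dict}]
Keep the keys in sorted order, cut into \emph{leaves} that are each packed in $\Oh(W)$ bits. A leaf is split in half when it reaches $2W/f$ keys, so there are at most $t=\lceil sf/W\rceil+1$ leaves. The rank of a key in a leaf is found in constant time \cite{FW93}. Insertion and splitting are then done by shifts.

It remains to find the right leaf. A dynamic fusion node \cite{PT14} stores up to $W^{1/4}$ integers of $\Oh(W)$ bits in linear space. It supports insertion, deletion, rank and select deterministically in constant worst-case time. We index the leaves by a B-tree of such nodes, each with capacity $\Theta(\min\{t,W^{1/4}\})$ and at least $4$. An entry is a separator followed by a pointer. The tree has constant height because $t\le W^{\Oh(1)}$.

To split a node in constant time, we prepare its lower and upper halves in two further fusion nodes. A node is at most half full when it is created. With each insertion into it, we copy $\Oh(1)$ of its entries to the halves and move $\Oh(1)$ entries between them to keep them balanced. The halves are thus complete by the time the node is full. All nodes ever created take $\Oh(tW)=\Oh(sf+W)$ bits.
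\end{proof}

\end{document}
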